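# Kronecker Regression in Matrix Multiplication Time with Applications to Tensor Decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

Kronecker regression is least squares with a design matrix $K=A^{(1)}\otimes\cdots\otimes A^{(N)}$. If $K$ has $R$ columns, the algorithm of Fahrbach, Fu, and Ghadiri finds a $(1+\varepsilon)$-approximation in time subquadratic in $R$, but its bound is never below $R^{3/2}/\varepsilon$. We reduce the problem to a few dense Kronecker problems with $(R/\varepsilon)^{1+o(1)}$ rows. After preprocessing the factors, this takes time at most $(R^{9/8}/\varepsilon)^{1+o(1)}$ if no factor has more than $\sqrt R$ columns. It takes the optimal time $(R/\varepsilon)^{1+o(1)}$ if every factor is narrow, or if there are three or more factors of equal width and $\varepsilon$ is small enough. A second, elementary algorithm takes time $\tilde O(R\varepsilon^{-1}\sum_nR_n)$, where $R_n$ is the width of $A^{(n)}$.

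Our main term is optimal for all factor widths when $\varepsilon$ is constant. For two factors and polynomially small $\varepsilon$, beating it with a stable algorithm that is linear in the response would speed up rectangular integer matrix multiplication. The algorithms extend to ridge regression and to both steps of alternating least squares for Tucker decomposition.

## 1 Introduction

A Tucker decomposition represents a large tensor by a small core and one factor matrix per mode. It is usually fitted by alternating least squares (ALS). With the factors $A^{(n)}\in\mathbb R^{I_n\times R_n}$ held fixed, where $I_n\ge R_n$, the best core solves the *Kronecker regression* problem
$$\min_x\ \|Kx-b\|^2+\lambda\|x\|^2,\qquad K=A^{(1)}\otimes\cdots\otimes A^{(N)}.\tag{1}$$
The response $b$ is the entire data tensor, so a fast algorithm can read only a small part of it. We write
$$R=\prod_nR_n,\qquad d=\max_nR_n,\qquad q=R/d,\qquad T_{\rm pre}=\sum_n\big(\operatorname{nnz}(A^{(n)})+R_n^\omega\big).$$
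The cost of multiplying an $x\times y$ matrix by a $y\times z$ matrix is denoted by $\mathrm{MM}(x,y,z)$.

Three earlier methods give a $(1+\varepsilon)$-approximation. Apart from preprocessing, their costs are as follows.

1. Diao et al. [8] sample $\tilde O(R/\varepsilon)$ independent rows of $K$ and solve the sampled problem in time $\tilde O(R^\omega/\varepsilon)$.
2. Sampling each factor separately (see [8] and [10, Section 1]) preserves the Kronecker structure. However, one must then compute on a grid with at least $R\varepsilon^{-N}$ points.
3. Fahrbach, Fu, and Ghadiri [10, Theorem 1.1] solve the first sampled problem iteratively, in time $\tilde O\big(\min_{S\subseteq[N]}\mathrm{MM}(\prod_{n\in S}R_n,\,R/\varepsilon,\,\prod_{n\notin S}R_n)\big)$. Their preprocessing includes a term $\sum_nR_n^\omega\varepsilon^{-2}$.

The third bound is the best we know of that is linear in $1/\varepsilon$. In its best case it was $R^{1.626}/\varepsilon$, which recent matrix multiplication bounds [20, 25] lower to $R^{1.5625}/\varepsilon$. It is always at least $\max\{d,\sqrt R\}\cdot R/\varepsilon$, because one of the matrices being multiplied is that large. We remove this obstacle.

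**Theorem 1.1.** *For every $N$, all $R_1,\dots,R_N$, $\lambda\ge0$, and $\varepsilon,\delta\in(0,1)$, a $(1+\varepsilon)$-approximation to (1) can be computed with probability $1-\delta$ within either of the following times:*

*(a) $\tilde O\big(T_{\rm pre}+(R/\varepsilon)^{o(1)}\,T^*\big)$, where*
$$T^*=\mathrm{MM}(d,d,q/\varepsilon)+\mathrm{MM}(d,d/\varepsilon,q);$$

*(b) $\tilde O\big(T_{\rm pre}+R\varepsilon^{-1}\sum_nR_n\big)$, reading $\tilde O(R/\varepsilon)$ entries of $b$.*

*The $o(1)$ is uniform in $N$ and the $R_n$. Part (b) uses fast matrix multiplication only in the term $T_{\rm pre}$.*

Cutting the products into square blocks gives $T^*\le 2dR/(\varepsilon\min\{d,q\}^{3-\omega})$. Since $\omega\le9/4$, the gain over [10] is at least $R^{3/8}$ when $d\le\sqrt R$ and at least $q^{3/4}$ otherwise, up to $(R/\varepsilon)^{o(1)}$. The preprocessing also loses its factor $\varepsilon^{-2}$. When $N$ and $\varepsilon$ are both constant, the second method above with fast matrix multiplication already attains (a). What is new is the dependence on $\varepsilon$ and $N$.

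**Theorem 1.2.** *Let $T$ be the last term of either bound in Theorem 1.1, and let $T_{\ne n}$ be the same term with factor $n$ omitted. In ALS for L2-regularized Tucker decomposition, with probability $1-\delta$, a $(1+\varepsilon)$-approximate update takes time*

- *$\tilde O(T_{\rm pre}+T)$ for the core tensor,*
- *$\tilde O(T_{\rm pre}+I_n(T_{\ne n}+R))$ for the factor $A^{(n)}$.*

**Table 1.** Running times without preprocessing and without $(R/\varepsilon)^{o(1)}$ factors. The lower bound in the first row is conditional (Theorem 6.4).

| Shape | [10], at least | This paper | Lower bound |
|---|---|---|---|
| Two factors, $R_1\ge R_2$ | $R_1R/\varepsilon$ | $\mathrm{MM}(R_1,R_1/\varepsilon,R_2)$ | the same, for stable linear solvers |
| $d\le\sqrt R$ | $R^{3/2}/\varepsilon$ | at most $d^{1/4}R/\varepsilon$ | $\mathrm{MM}(d,d,q)+R/\varepsilon$ |
| Fixed $N\ge3$, all $R_n=d$, $\varepsilon\le d^{-N/(N-1)}$ | $R^{3/2}/\varepsilon$ | $R/\varepsilon$ | $R/\varepsilon$ |
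| $d=(R/\varepsilon)^{o(1)}$ | $R^{3/2}/\varepsilon$ | $R/\varepsilon$ | $R/\varepsilon$ |

### 1.1 Our Contributions and Techniques

1. Independent sampling reads few rows but destroys the product structure, while a single grid keeps the structure but is too large. We use many grids, each oversampled by about $1/\varepsilon$ *in total over all modes*. An individual grid need not give an accurate solution, but a signed sum of their solutions does (Theorem 4.1).

2. We sample rows along a random tree, so that they share index prefixes. This loses only a factor $N$ in variance and makes the sampled matrix cheap to apply (Lemma 4.6).

3. We show that regularization, and the extra matrix in a Tucker factor update, can be handled after solving the unregularized problem, without reading more of $b$ (Lemma 3.4).

4. We prove lower bounds (Section 6). The natural target $\tilde O(T_{\rm pre}+R/\varepsilon)$ cannot hold for all shapes unless $\omega=2$. We also turn an *approximate* linear solver into an algorithm for *exact* rectangular matrix multiplication. A gap remains for some shapes with three or more factors; it is stated at the end of Section 6.

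### 1.2 Related Work

**Kronecker Regression.** Sketching for this problem began with [9]. Diao et al. [8] removed the need to read all of $b$, using the fact that leverage scores multiply across factors. We use that fact, and we also use the idea from [10] of preconditioning a sampled problem by the unsampled Kronecker product. Chen and Price [5] determined the query complexity of general least squares.

**Sparse Grids.** Our signed sum is Smolyak's construction [22], also called the combination technique [13]. Wasilkowski and Woźniakowski [26] analyzed it for general tensor product problems, and Gnewuch and Wnuk [12] did so for independent randomized building blocks. The tensorization step in Theorem 4.1 follows their approach. Multi-index Monte Carlo [14] and multilevel least squares [15] are related. Our building blocks are sampled least squares solvers. They are exact on the column space, which gives relative error with no smoothness assumption on $b$.

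**Matrix Multiplication.** Our numerical exponents use the bound $\omega\le9/4$ [20] and its rectangular extension [25, 1]. Matching lower bounds, including $\omega=9/4$, have been announced (see the account in [18]); none of our proofs uses them. Bafna and Vyas [3] give different exact-to-approximate reductions for linear systems.

## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|v\|_B^2=v^\top Bv$. The notation $\tilde O$ hides polynomial factors in $N$, $\log I_n$, and $\log(1/(\varepsilon\delta))$. Unless stated otherwise, time counts arithmetic operations, and we have random access to $b$. As usual, $r^\omega$ stands for $r^{\omega+o(1)}$. As in [10], a symmetric eigendecomposition of order $r$ is charged $\tilde O(r^\omega)$. We assume that no factor is zero.

**Matrix Multiplication.** Let $\omega(a,b,c)$ be the exponent of multiplying a $t^a\times t^b$ matrix by a $t^b\times t^c$ matrix. This function is symmetric, nondecreasing, continuous, homogeneous, and convex. It is at least the sum of any two of its arguments, with equality if the third is zero [19]. Formally, we set
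$$\mathrm{MM}(x,y,z)=\exp\omega(\ln x,\ln y,\ln z).$$
Then $\mathrm{MM}(tx,y,z)\le t\,\mathrm{MM}(x,y,z)$ for $t\ge1$. A product takes $\mathrm{MM}(x,y,z)(xyz)^{o(1)}$ operations. This holds uniformly, since for any fixed slack in the exponent one can pad to one of finitely many shapes. By [25, Theorem 1.1 and Corollary 1.2],
$$\omega(1,1,a)\le1+a+\tfrac1{4a}\quad(a\ge1),\qquad \omega(1,a,b)=a+b\quad\big(\tfrac1a+\tfrac1b\le1\big).\tag{2}$$

**Tensor Products.** A Kronecker product is applied to a vector one mode at a time. If its factors have sizes $s_g\times\rho_g$ with $s_g\ge\rho_g$, then mode $g$ costs one matrix product with dimensions at most $(\rho_g,\ s_g,\ \prod_{h\ne g}s_h)$. The same holds for the transpose. Loewner inequalities between positive semidefinite matrices are preserved by Kronecker products.

**Matrix Chernoff Bound** [24]. Let $Z$ be a sum of independent positive semidefinite $r\times r$ matrices of norm at most $\nu$, and let $0<\gamma\le1$.

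- If $\mathbb EZ\succeq\mu I$, then $Z\succeq(1-\gamma)\mu I$ except with probability $r\exp(-\gamma^2\mu/(3\nu))$.
- If $\mathbb EZ\preceq\mu I$, then $Z\preceq(1+\gamma)\mu I$, with the same bound on the failure probability.

## 3 Row Sampling and Approximate Regression

This section collects the sampling tools. Proofs are in Appendix A.

**Lemma 3.1.** *In time $\tilde O(T_{\rm pre})$, with probability $1-\delta$, one can compute matrices $W_n$ and distributions $p_n$ on $[I_n]$ with the following properties. The matrix $U_n=A^{(n)}W_n$ has the same column space as $A^{(n)}$, and*
$$\big(1-\tfrac1{4N}\big)I\preceq U_n^\top U_n\preceq I,\qquad \|U_n(i,:)\|^2\le R_n\,p_n(i)\quad\text{for all }i.$$

We never form $U_n$, and we condition on this lemma succeeding. For any set of factors, let $V$, $p$, and $\rho$ be the products of the corresponding $U_n$, $p_n$, and $R_n$. Then $V$ has at most $\rho$ columns, and
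$$\tfrac34I\preceq V^\top V\preceq I,\qquad\|V(i,:)\|^2\le\rho\,p(i).\tag{3}$$

Put $U=\bigotimes_nU_n$ and $W=\bigotimes_nW_n$, and define
$$y^*=U^+b,\qquad b^\perp=b-Uy^*,\qquad \mathrm{OPT}=\|b^\perp\|^2.$$
Call $y$ *$\varepsilon$-accurate* if $\|y-y^*\|^2\le\varepsilon\,\mathrm{OPT}$. In that case $x=Wy$ is a $(1+\varepsilon)$-approximation for $\lambda=0$, because $\|Kx-b\|^2=\mathrm{OPT}+\|U(y-y^*)\|^2$.

**Definition 3.2.** A *sample of size $s$* from $p$ is a matrix $S$ with $s$ independent rows $e_i^\top/\sqrt{s\,p(i)}$, where $i\sim p$. Its *weight matrix* is the diagonal matrix $D=S^\top S$.

**Lemma 3.3.** *Under (3), a sample of size $s$ has the following properties.*

1. *$\mathbb ED\preceq I$ and $\mathbb E\,V^\top D=V^\top$. For every $z$, $\mathbb E\|V^\top(D-I)z\|^2\le(\rho/s)\|z\|^2$.*
2. *For $0<\gamma\le1$, we have $(1-\gamma)V^\top V\preceq V^\top DV\preceq(1+\gamma)V^\top V$ except with probability $2\rho\exp(-\gamma^2s/(4\rho))$.*

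The next lemma lets us concentrate on $\lambda=0$.

**Lemma 3.4.** *Let $f(x)=\|KMx-b\|^2+\lambda\|x\|^2$, for any matrix $M$ and any $\lambda\ge0$. Let $G=K^\top K$, and suppose $(1-\eta)G\preceq G_\eta\preceq(1+\eta)G$ with $\eta\le1/4$. Suppose also that $\|K\hat z-b\|^2\le(1+\varepsilon)\mathrm{OPT}$. Then every solution of*
$$(M^\top G_\eta M+\lambda I)\,x=M^\top G_\eta\hat z\tag{4}$$
*satisfies $f(x)\le\big(1+4(\sqrt\varepsilon+\eta)^2\big)\min f$.*

**Corollary 3.5.** *An $\varepsilon$-accurate vector yields a $(1+O(\varepsilon))$-approximation to (1) with probability $1-\delta$. The extra cost is $\tilde O(T_{\rm pre})$ plus, for each $n$, $\tilde O(1)$ matrix products with dimensions $(R_n,R_n/\varepsilon,R/R_n)$.*

**Remark 3.6.** Success probability $9/10$ suffices. Run the algorithm $O(\log(1/\delta))$ times and keep the output whose median distance to all outputs is smallest. If most outputs are $\varepsilon$-accurate, the triangle inequality shows that this one is $9\varepsilon$-accurate.

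## 4 Kronecker Regression

The algorithm for Theorem 1.1(a) has three ingredients.

1. In one mode, doubling the sample halves the squared error bound. These bounds multiply across modes, so we can discard every grid that is oversampled by much more than $1/\varepsilon$ in total.
2. Each remaining grid is a dense Kronecker problem, which mode products solve quickly.
3. The overhead is exponential in the number of modes, so we first merge narrow factors.

Proofs for this section are in Appendix B.

### 4.1 Combining Sampled Grids

Partition the factors into $k$ groups, reordering modes as needed. In Sections 4.1–4.3, the symbols $A_g,W_g,U_g,p_g,\rho_g$ denote the products of $A^{(n)},W_n,U_n,p_n,R_n$ over group $g$. Let $L$ be the least positive integer satisfying the inequality below, and define $\kappa$ by
$$2^L\ge900(2L+4)^{2k}/\varepsilon,\qquad \kappa=\lceil64k^2\ln(200k(L+1)R)\rceil.\tag{5}$$
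For each $g$ and each $0\le\ell\le L$, draw an independent sample $S_{g,\ell}$ of size $\kappa2^\ell\rho_g$ from $p_g$. Let $D_{g,\ell}$ be its weight matrix.

For a multi-index $\boldsymbol\ell\in\mathbb Z_{\ge0}^k$ with $|\boldsymbol\ell|=\sum_g\ell_g\le L$, define
$$S_{\boldsymbol\ell}=\bigotimes_gS_{g,\ell_g},\qquad y_{\boldsymbol\ell}=\arg\min_y\|S_{\boldsymbol\ell}(Uy-b)\|,\qquad\beta_{\boldsymbol\ell}=\|S_{\boldsymbol\ell}b^\perp\|,$$
$$c_{\boldsymbol\ell}=(-1)^{L-|\boldsymbol\ell|}\binom{k-1}{L-|\boldsymbol\ell|}.$$
Each of these grid problems has at most $\kappa^k2^LR$ rows.

Let $\mathcal E_g$ be the event that Lemma 3.3(2) holds with $\gamma=1/(4k)$ for all samples of group $g$. Let $\mathcal E=\bigcap_g\mathcal E_g$. By (5), $\Pr[\mathcal E]\ge0.99$. Since $\frac34(1-\frac1{4k})^k\ge\frac12$ and $(1+\frac1{4k})^k\le\frac32$, on $\mathcal E$ we have
$$\tfrac12I\preceq(S_{\boldsymbol\ell}U)^\top S_{\boldsymbol\ell}U\preceq\tfrac32I.\tag{6}$$

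**Theorem 4.1.** *Suppose that on $\mathcal E$ the vectors $\tilde y_{\boldsymbol\ell}$ satisfy*
$$\|\tilde y_{\boldsymbol\ell}-y_{\boldsymbol\ell}\|\le2^{-L/2}(\beta_{\boldsymbol\ell}+\beta_{\mathbf 0}).\tag{7}$$
*Then $\sum_{|\boldsymbol\ell|\le L}c_{\boldsymbol\ell}\tilde y_{\boldsymbol\ell}$ is $\varepsilon$-accurate with probability at least $0.98$.*

Any solver may be used on the grids. Thus the general problem is essentially no harder than its instances with about $R/\varepsilon$ rows.

**Corollary 4.2.** *Fix $N$ and let $\lambda=0$. After preprocessing, every instance reduces nonadaptively to $\tilde O(1)$ instances with the same widths $R_n$, with $\tilde O(R/\varepsilon)$ rows, and with error parameter $\tilde\Omega(\varepsilon)$. The answer is a fixed linear combination of their answers.*

### 4.2 The Cost of a Mode Product

Different grids lead to matrix products of different shapes. Convexity bounds all of them at once.

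**Lemma 4.3.** *If $1\le\rho\le d$ and $1\le u\le1/\varepsilon$, then $\mathrm{MM}\big(\rho,\,u\rho,\,R/(\varepsilon u\rho)\big)\le T^*$. Moreover, if $q\le d$, then $T^*\le2\,\mathrm{MM}(d,d/\varepsilon,q)$.*

### 4.3 Main Algorithm

**Algorithm 1:** `SparseGridRegression`

1. Compute $W_n$ and $p_n$ by Lemma 3.1. Set $\Lambda=\log_2(4R/\varepsilon)$ and $t=2^{\sqrt\Lambda}$.
2. Give each factor with $R_n>t$ its own group. Merge the others greedily, closing a group as soon as its width exceeds $t$.
3. Draw the samples $S_{g,\ell}$ and compute $y_{\mathbf 0}=\big(\bigotimes_g(S_{g,0}U_g)^+\big)S_{\mathbf 0}b$.
4. For each $\boldsymbol\ell$ with $c_{\boldsymbol\ell}\ne0$, obtain $\tilde y_{\boldsymbol\ell}$ from $y_{\mathbf 0}$ by $L$ steps of
$$y\leftarrow y+(S_{\boldsymbol\ell}U)^\top(S_{\boldsymbol\ell}b-S_{\boldsymbol\ell}Uy).$$
5. Return $\hat y=\sum c_{\boldsymbol\ell}\tilde y_{\boldsymbol\ell}$ and $x=W\hat y$.

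**Theorem 4.4.** *Algorithm 1 returns an $\varepsilon$-accurate $\hat y$ with probability at least $0.98$. It reads $(R/\varepsilon)^{1+o(1)}$ entries of $b$ and takes time $\tilde O(T_{\rm pre}+(R/\varepsilon)^{o(1)}T^*)$.*

For factors of equal width, a good order of the mode products saves more.

**Corollary 4.5.** *Fix $N\ge2$. Let all $R_n=d$, and let $\varepsilon=d^{-\alpha}$. Then (1) can be solved to a $(1+\varepsilon)$-approximation in time $\tilde O(T_{\rm pre}+(R/\varepsilon)^{o(1)}d^{\chi})$, where*
$$\chi=\max\Big\{\omega(1,\,1+\alpha,\,N-1),\ \ \omega\big(1,\,1+\tfrac\alpha N,\,(N-1)(1+\tfrac\alpha N)\big)\Big\}.$$
*We always have $\chi\le N+\alpha+\frac1{4(N-1+\alpha)}$. If $N\ge3$ and $\alpha\ge N/(N-1)$, then $d^\chi=R/\varepsilon$.*

### 4.4 Sampling Along a Tree

We now turn to Theorem 1.1(b). Build a tree in which each node at depth $n-1$ has $R_n$ children. Label every node at depth $n$ independently from $p_n$. Each of the $R$ leaves spells out a row index $i=(i_1,\dots,i_N)$. Set
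$$D=\frac1R\sum_{\text{leaves}}\frac{e_ie_i^\top}{\prod_np_n(i_n)}.$$

**Lemma 4.6.** *For every $z$, we have $\mathbb E\,U^\top Dz=U^\top z$ and $\mathbb E\|U^\top(D-I)z\|^2\le N\|z\|^2$. Given $y$, the vector $U^\top D(b-Uy)$ can be computed in time $\tilde O(R\sum_nR_n)$.*

We use these estimates in a preconditioned stochastic gradient iteration, in the spirit of [23, 27]. The ratio $\|b\|^2/\mathrm{OPT}$ can be arbitrarily large, so the iteration needs a starting point with bounded relative error.

**Lemma 4.7.** *In time $\tilde O(T_{\rm pre}+R\sum_nR_n)$, reading $\tilde O(R)$ entries of $b$, one can compute a vector that is $\Gamma$-accurate with probability $0.98$. Here $\Gamma$ is known and $\log\Gamma=\tilde O(1)$.*

**Algorithm 2:** `TreeRegression`

1. Compute $W_n$ and $p_n$, and initialize $y$ by Lemma 4.7.
2. Repeat $\lceil\log_2(200\Gamma/\varepsilon)\rceil$ times: let $\bar D$ be the average of $\lceil400N/\varepsilon\rceil$ fresh copies of $D$, and set $y\leftarrow y+U^\top\bar D(b-Uy)$.
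3. Return $y$ and $x=Wy$.

**Theorem 4.8.** *Algorithm 2 returns an $\varepsilon$-accurate $y$ with probability at least $0.97$, within the bounds of Theorem 1.1(b).*

Theorem 1.1 follows from Theorems 4.4 and 4.8, Remark 3.6, and Corollary 3.5, after scaling $\varepsilon$ and $\delta$ by constants. Each product in Corollary 3.5 fits bound (a) by Lemma 4.3 with $u=1/\varepsilon$. It fits bound (b) because schoolbook multiplication costs $O(RR_n/\varepsilon)$.

## 5 Applications to Low-Rank Tucker Decomposition

We now prove Theorem 1.2.

**Core Tensor Update.** This step is problem (1), so Theorem 1.1 applies.

**Factor Matrix Update.** Each row of $A^{(n)}$ minimizes $\|KMx-b_i\|^2+\lambda\|x\|^2$. Here $K$ is the product of the other factors, $M\in\mathbb R^{(R/R_n)\times R_n}$ is the transposed unfolding of the core, and $b_i$ is a slice of the data.

For each of the $I_n$ slices, compute an unregularized solution $\hat z_i$ for the design matrix $K$, with failure probability $O(\delta/I_n)$. The preprocessing is shared, so this takes time $\tilde O(T_{\rm pre}+I_nT_{\ne n})$.

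Next take the matrix $G_\eta$ with $\eta=\sqrt\varepsilon$ from the proof of Corollary 3.5. Computing $G_\eta M$ costs $\tilde O(R_nT_{\ne n})$. Forming $(M^\top G_\eta M+\lambda I)^+M^\top G_\eta$ then costs $\tilde O(R_nR+R_n^\omega)$. Applying this matrix to $\hat z_i$ costs $O(R)$ and gives a $(1+16\varepsilon)$-approximation by Lemma 3.4. Since $R_n\le I_n$, the stated bound follows. We make no claim that this bound for factor updates is optimal.

## 6 Lower Bounds

Proofs for this section are in Appendix C. The first result is the usual mean estimation bound (compare [5]), placed inside a Kronecker product.

**Proposition 6.1.** *For all $R_1,\dots,R_N$ and $\varepsilon\in(0,1)$, an algorithm with success probability $2/3$ must read $\Omega(R/\varepsilon)$ entries of $b$ on some instance.*

**Proposition 6.2.** *For every $\varepsilon$, one call to a $(1+\varepsilon)$-approximation algorithm computes an arbitrary real matrix product with dimensions $(\lfloor d/2\rfloor,\lfloor d/2\rfloor,q)$. Hence, for randomized algebraic computation trees:*

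- *$T^*$ is optimal up to $R^{o(1)}$ for every shape when $\varepsilon=R^{-o(1)}$;*
- *a running time of $(T_{\rm pre}+R/\varepsilon)^{1+o(1)}$ for all three-factor instances would imply $\omega=2$.*

These bounds do not explain the stretched dimension in $\mathrm{MM}(d,d/\varepsilon,q)$. One might expect an approximate product of that shape to be enough. However, a relative-error solver must be exact on consistent inputs. We exploit this when $q\le d$, which includes every two-factor problem.

**Definition 6.3.** Fix $0<c\le1$ and $\alpha>0$. Consider instances $K=A\otimes I_q$ with $q\le d^c$, $\varepsilon=d^{-\alpha}$, and $\lambda=0$. The matrix $A$ has $d$ columns, at most $d/\varepsilon$ rows, singular values in $[1,2]$, and $O(\log d)$-bit entries.

A *stable linear solver of exponent $\tau$* reads $A$ and constructs, in $d^{\tau+o(1)}$ bit operations, a random linear circuit for a matrix $\Phi$ such that:

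- for each fixed $b$, the vector $\Phi b$ is a $(1+\varepsilon)$-approximation with probability at least $9/10$;
- the circuit has at most $d^{\tau+o(1)}$ edges, depth $d^{o(1)}$, and edge weights of magnitude at most $2^{d^{o(1)}}$;
- the weights can be supplied to any $d^{o(1)}$ bits of precision within the same time.

Sketch-and-solve methods are linear in $b$. So are Algorithms 1 and 2, and so is the algorithm of [10] with a fixed number of iterations. We count bit operations here because unit-cost real arithmetic with comparisons can pack many small integers into one number, which would make the following conclusion vacuous.

**Theorem 6.4.** *Suppose a stable linear solver has exponent $\tau$, where $2+\alpha\le\tau<\omega(1,1+\alpha,c)$. Then for every $\alpha'<\alpha$ close enough to $\alpha$ there is a $\tau'<\omega(1,1+\alpha',c)$ with the following property. Matrices of $O(\log d)$-bit integers with dimensions $(d,d^{1+\alpha'},d^c)$ can be multiplied exactly, with high probability, in $O(d^{\tau'})$ bit operations.*

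The condition $\tau\ge2+\alpha$ only gives the solver time to read $A$. Thus a polynomial improvement on our two-factor bound by such a solver would multiply integer matrices polynomially faster than every algebraic algorithm does.

**What Remains Open.** We do not prove Theorem 6.4 for nonlinear solvers or for $q>d$. In the latter case, our upper and lower bounds can differ when $\varepsilon$ is polynomially small, by a factor of at most $d^{1/4}(R/\varepsilon)^{o(1)}$. For a fixed number $N\ge3$ of equal factors, the gap is confined to $0<\alpha<N/(N-1)$. By Corollary 4.2, closing it is a question about instances with $\tilde O(R/\varepsilon)$ rows.

## A Missing Analysis from Section 3

**Proof of Lemma 3.1.** Let $A=A^{(n)}$ and $\gamma=1/(16N)$. By [6], in time $\tilde O(\operatorname{nnz}(A)+R_n^\omega\gamma^{-2})$ we can compute, with high probability, a matrix $\tilde A$ with $\tilde O(R_n\gamma^{-2})$ rows such that
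$$(1-\gamma)A^\top A\preceq\tilde A^\top\tilde A\preceq(1+\gamma)A^\top A.$$
Let $Q\Sigma Q^\top$ be the compact eigendecomposition of $\tilde A^\top\tilde A$, and put $W'=Q\Sigma^{-1/2}$. Then $U'=AW'$ has the same column space as $A$. The eigenvalues of $U'^\top U'$ lie in $[1/(1+\gamma),1/(1-\gamma)]$.

As in [21], multiply $W'$ by a Johnson–Lindenstrauss matrix [17] with $\tilde O(\gamma^{-2})$ columns, and then apply $A$. This gives estimates $\tau_i\in(1\pm\gamma)\|U'(i,:)\|^2$ for all rows. Let $p_n(i)=\tau_i/\sum_j\tau_j$. Since $\|U'\|_F^2\le R_n/(1-\gamma)$,
$$\|U'(i,:)\|^2\le\frac{1+\gamma}{(1-\gamma)^2}R_n\,p_n(i).$$
Set $W_n=(1-\gamma)(1+\gamma)^{-1/2}W'$. The row bound follows. The eigenvalues of $U_n^\top U_n$ are at most $1$ and at least $\big(\frac{1-\gamma}{1+\gamma}\big)^2\ge1-4\gamma$. ∎

**Proof of Lemma 3.3.** The matrix $\mathbb ED$ projects onto the support of $p$, and the rows of $V$ outside this support vanish. The vector $V^\top Dz$ is an average of $s$ independent vectors, each with second moment
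$$\sum_{i:\,p(i)>0}\frac{z_i^2\,\|V(i,:)\|^2}{p(i)}\le\rho\|z\|^2.$$
This proves part 1. For part 2, conjugate $V^\top DV$ by $(V^\top V)^{-1/2}$. The resulting sum has mean $I$ and summands of norm at most $4\rho/(3s)$. Apply the matrix Chernoff bound. ∎

**Proof of Lemma 3.4.** Let $x^*$ minimize $f$. Put $z^*=K^+b$ and $B=M^\top GM+\lambda I$. Then
$$f(x)-f(x^*)=\|x-x^*\|_B^2,\qquad f(x^*)\ge\mathrm{OPT}+\|z^*-Mx^*\|_G^2,\qquad\|\hat z-z^*\|_G^2\le\varepsilon\,\mathrm{OPT}.$$
The normal equations give $\lambda x^*=M^\top G(z^*-Mx^*)$. Thus, if $x$ solves (4) and $v=x-x^*$,
$$(M^\top G_\eta M+\lambda I)v=M^\top G_\eta(\hat z-z^*)+M^\top(G_\eta-G)(z^*-Mx^*).$$
Take the inner product with $v$ and use $\|Mv\|_G\le\|v\|_B$. This gives
$$(1-\eta)\|v\|_B^2\le\|v\|_B\big((1+\eta)\sqrt\varepsilon+\eta\big)\sqrt{f(x^*)}.$$
Hence $\|v\|_B\le2(\sqrt\varepsilon+\eta)\sqrt{f(x^*)}$. ∎

**Proof of Corollary 3.5.** We may assume $\varepsilon\le1/16$. Given $\eta$, apply Lemma 3.3(2) to each factor with $\gamma=\eta/(2N)$ and a sample $S_n$ of size $\tilde O(R_n/\eta^2)$. Since $A^{(n)}$ and $U_n$ have the same column space,
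$$G_\eta=\bigotimes_n(S_nA^{(n)})^\top S_nA^{(n)}$$
meets the hypothesis of Lemma 3.4. We apply $G_\eta$ one mode at a time, multiplying by $S_nA^{(n)}$ and then immediately by its transpose. These products have dimensions $(R_n,\tilde O(R_n/\eta^2),R/R_n)$.

Now let $\lambda>0$ and $M=I$, and write $B_\eta=G_\eta+\lambda I$. Eigendecompositions of the factors of $G_{1/4}$ diagonalize $B_{1/4}$, so its inverse can be applied by mode products, as in [10]. We can therefore solve (4) exactly for $\eta=1/4$.

Starting from this solution, solve (4) for $\eta=\sqrt\varepsilon$ by the iteration
$$x\leftarrow x+B_{1/4}^{-1}\big(G_{\sqrt\varepsilon}\,\hat z-B_{\sqrt\varepsilon}\,x\big).$$
Since $\frac35B_{1/4}\preceq B_{\sqrt\varepsilon}\preceq\frac53B_{1/4}$, each step contracts the error by $2/3$ in the $B_{1/4}$-norm. By Lemma 3.4 applied to both values of $\eta$, the initial error is $O(\sqrt{\min f})$. After $O(\log(1/\varepsilon))$ steps it is $O(\sqrt{\varepsilon\min f})$. Lemma 3.4 and the triangle inequality finish the proof. ∎

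## B Missing Analysis from Section 4

### B.1 Combining Sampled Grids

**Proof of Theorem 4.1.** For a random vector $v$, write $\|v\|_{\mathcal E}=(\mathbb E[\mathbf 1_{\mathcal E}\|v\|^2])^{1/2}$.

*One group.* On $\mathcal E_g$, the matrix $H_{g,\ell}=U_g^\top D_{g,\ell}U_g$ satisfies $H_{g,\ell}\succeq\frac12I$. Let $Q_{g,\ell}=H_{g,\ell}^{-1}U_g^\top D_{g,\ell}$. Then $Q_{g,\ell}U_g=I$, and
$$Q_{g,\ell}-U_g^+=H_{g,\ell}^{-1}U_g^\top(D_{g,\ell}-I)(I-U_gU_g^+).$$
By Lemma 3.3(1) and $\kappa\ge16$, every fixed $z$ satisfies
$$\mathbb E\big[\mathbf 1_{\mathcal E_g}\|(Q_{g,\ell}-U_g^+)z\|^2\big]^{1/2}\le\tfrac12\,2^{-\ell/2}\|z\|.\tag{8}$$
On $\mathcal E_g$, define
$$\Delta_{g,0}=Q_{g,0},\qquad\Delta_{g,\ell}=Q_{g,\ell}-Q_{g,\ell-1}\quad(1\le\ell\le L),\qquad\Delta_{g,L+1}=U_g^+-Q_{g,L}.$$
Off $\mathcal E_g$, set all of these to zero. From (8), the bound $\|U_g^+\|\le\sqrt{4/3}$, and the triangle inequality, we get
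$$\mathbb E\,\Delta_{g,\ell}^\top\Delta_{g,\ell}\preceq4\cdot2^{-\ell}I\qquad(0\le\ell\le L+1).$$

*All groups.* Let $\Delta_{\boldsymbol\ell}=\bigotimes_g\Delta_{g,\ell_g}$. The groups are independent, so
$$\mathbb E\,\Delta_{\boldsymbol\ell}^\top\Delta_{\boldsymbol\ell}=\bigotimes_g\mathbb E\,\Delta_{g,\ell_g}^\top\Delta_{g,\ell_g}\preceq4^k2^{-|\boldsymbol\ell|}I.\tag{9}$$
On $\mathcal E$, telescoping in each group gives $U^+=\sum_{\boldsymbol\ell\in\{0,\dots,L+1\}^k}\Delta_{\boldsymbol\ell}$.

Let $Q=\sum_{|\boldsymbol\ell|\le L}\Delta_{\boldsymbol\ell}$. We have $\Delta_{g,0}U_g=I$ and $\Delta_{g,\ell}U_g=0$ for $\ell\ge1$, so $QU=I$. Therefore
$$Qb-y^*=(Q-U^+)b^\perp=-\sum_{|\boldsymbol\ell|>L}\Delta_{\boldsymbol\ell}b^\perp.$$
This sum has at most $(L+2)^k$ terms. By (9),
$$\|Qb-y^*\|_{\mathcal E}\le(2L+4)^k\,2^{-L/2}\sqrt{\mathrm{OPT}}.$$

*The coefficients.* Expand the differences in $Q$. The coefficient of $\bigotimes_gQ_{g,\ell_g}$ is $\sum_{j=0}^{L-|\boldsymbol\ell|}(-1)^j\binom kj=c_{\boldsymbol\ell}$. Since $y_{\boldsymbol\ell}=(\bigotimes_gQ_{g,\ell_g})b$, we have $Qb=\sum c_{\boldsymbol\ell}y_{\boldsymbol\ell}$.

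*Inexact solves.* There are at most $(L+1)^k$ grids, and $|c_{\boldsymbol\ell}|\le2^k$. Independence and Lemma 3.3(1) give $\mathbb E\beta_{\boldsymbol\ell}^2\le\mathrm{OPT}$. So (7) and (5) imply
$$\Big\|\sum c_{\boldsymbol\ell}\tilde y_{\boldsymbol\ell}-y^*\Big\|_{\mathcal E}\le3(2L+4)^k\,2^{-L/2}\sqrt{\mathrm{OPT}}\le\tfrac1{10}\sqrt{\varepsilon\,\mathrm{OPT}}.$$
Markov's inequality and $\Pr[\mathcal E]\ge0.99$ complete the proof. ∎

**Proof of Corollary 4.2.** Use one group per factor. For fixed $N$, the minimality of $L$ gives $2^L=\tilde O(1/\varepsilon)$, and $\kappa^N=\tilde O(1)$.

Let $\tilde x_{\boldsymbol\ell}$ be a $(1+2^{-L-1})$-approximation to the Kronecker problem $\min_x\|S_{\boldsymbol\ell}(Kx-b)\|^2$. Define $\tilde y_{\boldsymbol\ell}$ by $U\tilde y_{\boldsymbol\ell}=K\tilde x_{\boldsymbol\ell}$. The optimum of the grid problem is at most $\beta_{\boldsymbol\ell}^2$. Thus (6) gives $\|\tilde y_{\boldsymbol\ell}-y_{\boldsymbol\ell}\|^2\le2^{-L}\beta_{\boldsymbol\ell}^2$, which implies (7). By Theorem 4.1, we may return $\sum c_{\boldsymbol\ell}\tilde x_{\boldsymbol\ell}$. ∎

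### B.2 Main Algorithm

**Proof of Lemma 4.3.** Put $r=\ln R$, $s=\ln(1/\varepsilon)$, and $a=\ln\rho$. By convexity in $\ln u$, the logarithm of the cost is at most $\max\{h_1(a),h_2(a)\}$, where
$$h_1(a)=\omega(a,\,a,\,r-a+s),\qquad h_2(a)=\omega(a,\,a+s,\,r-a).$$
Both functions are convex on $[0,r]$. Both are at least $r+s$ everywhere and equal $r+s$ at $0$. Hence they are nondecreasing, and we may replace $a$ by $\ln d$.

If $q\le d$, the pair $(\ln d,\ln q+s)$ is a convex combination of $(\ln d+s,\ln q)$ and its reversal. Symmetry and convexity then give $\mathrm{MM}(d,d,q/\varepsilon)\le\mathrm{MM}(d,d/\varepsilon,q)$. ∎

**Proof of Theorem 4.4.**

*Correctness.* Work on $\mathcal E$. The vector $S_{\boldsymbol\ell}U(y_{\boldsymbol\ell}-y^*)$ is an orthogonal projection of $S_{\boldsymbol\ell}b^\perp$. By (6), $\|y_{\boldsymbol\ell}-y^*\|\le\sqrt2\beta_{\boldsymbol\ell}$, and so $\|y_{\mathbf 0}-y_{\boldsymbol\ell}\|\le\sqrt2(\beta_{\boldsymbol\ell}+\beta_{\mathbf 0})$. Also by (6), each step in Line 4 at least halves the distance to $y_{\boldsymbol\ell}$. Thus (7) holds, and Theorem 4.1 applies.

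*Parameters.* All groups but at most one have width greater than $t$, so $k\le1+\sqrt\Lambda$. Every merged group has width at most $t^2$. The minimality of $L$ in (5) gives $L=O(\Lambda)$ and $2^L\le\Lambda^{O(k)}/\varepsilon$. Also $\kappa=O(\Lambda^2)$.

Hence there are $\Lambda^{O(k)}$ grids, each with at most $\Lambda^{O(k)}R/\varepsilon$ points. All overheads below are bounded by
$$\Lambda^{O(k)}t^{O(1)}=2^{O(\sqrt\Lambda\log\Lambda)}=(R/\varepsilon)^{o(1)}.$$

*Running time.* A pseudoinverse in Line 3 costs $\tilde O(R_n^\omega)$ for a single factor and $\tilde O(t^{O(1)})$ for a merged group. A row of a merged $A_g$ can be formed in time $\tilde O(t^2)$.

The remaining work consists of mode products with $W_g$, $S_{g,\ell_g}A_g$, their transposes, and the pseudoinverses. Put $u=\min\{2^{\ell_g},1/\varepsilon\}$. Up to factors $\Lambda^{O(k)}$, a product in mode $g$ has dimensions at most
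$$\big(\rho_g,\ u\rho_g,\ R/(\varepsilon u\rho_g)\big).$$
For a single factor, Lemma 4.3 bounds its cost by $T^*$. For a merged group, schoolbook multiplication costs at most $t^2R/\varepsilon\le t^2T^*$. ∎

**Proof of Corollary 4.5.** Use one group per factor. On each grid, contract the mode with the largest level first, and expand it last. Every other mode product on that grid is then no larger in any dimension.

If $c_{\boldsymbol\ell}\ne0$, then $|\boldsymbol\ell|>L-N$. By (5), the largest level satisfies $2^{\ell_g}\ge2^{L/N-1}\ge\varepsilon^{-1/N}$. The dominant product therefore has exponent $\omega(1,\,1+a,\,N-1+\alpha-a)$ for some $a\in[\alpha/N,\alpha]$. By convexity, this is at most $\chi$. The products in Line 3 and in Corollary 3.5 are covered by the case $a=\alpha$.

Symmetry and convexity give $\chi\le\omega(1,1,N-1+\alpha)$, to which the first part of (2) applies. If $N\ge3$ and $\alpha\ge N/(N-1)$, then
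$$\frac1{1+\alpha}+\frac1{N-1}\le1,\qquad\frac1{1+\alpha/N}\Big(1+\frac1{N-1}\Big)\le1.$$
The second part of (2) now gives $\chi=N+\alpha$. ∎

### B.3 Sampling Along a Tree

**Proof of Lemma 4.6.** We use induction on $N$; for $N=0$ the variance is zero. Write $U=U_1\otimes U'$, and let $z_i$ be the slice of $z$ with first index $i$. The vector $U^\top Dz$ is the average of $R_1$ independent copies of
$$\frac{U_1(i,:)^\top}{p_1(i)}\otimes U'^\top D'z_i,$$
where $i\sim p_1$ and $D'$ comes from an independent tree on the other factors. Unbiasedness follows from the induction hypothesis.

The hypothesis and $\|U'\|\le1$ also give $\mathbb E\|U'^\top D'z_i\|^2\le N\|z_i\|^2$. So the variance of the average is at most
$$\frac1{R_1}\sum_{i:\,p_1(i)>0}\frac{\|U_1(i,:)\|^2}{p_1(i)}\,N\|z_i\|^2\le N\|z\|^2.$$

To evaluate $Uy$ at the leaves, put the tensor $Wy$ at the root. Each node at depth $n$ contracts its parent's tensor with its own row of $A^{(n)}$, at cost $O(R_n\cdots R_N)$. There are $R_1\cdots R_n$ such nodes, so depth $n$ costs $O(RR_n)$. The transposed computation runs from the leaves to the root at the same cost. Applying $W$ and $W^\top$ costs $O(R\sum_nR_n)$. ∎

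**Proof of Lemma 4.7.** Order the factors so that $R_1\ge\cdots\ge R_N$. Draw samples $S_n$ of sizes $s_n=\lceil36R_n\ln(200NR_n)\rceil$. By Lemma 3.3(2) with $\gamma=1/3$, with probability $0.99$ the Gram matrix of every $S_nU_n$ is at least $\frac12I$.

For $n\ge4$, we delete rows of $S_nU_n$ until it is square, using the rule of [16, 2]. Suppose that $m$ rows $v_i\in\mathbb R^r$ remain, where $m>r$, and that their Gram matrix is $H$. Deleting $v_i$ increases $\operatorname{tr}H^{-1}$ by
$$\frac{v_i^\top H^{-2}v_i}{1-v_i^\top H^{-1}v_i}.$$
The numerators sum to $\operatorname{tr}H^{-1}$. The denominators are nonnegative and sum to $m-r$. Thus some deletion preserves the rank and multiplies the trace by at most $(m-r+1)/(m-r)$.

These ratios telescope, so the final trace is at most $2R_ns_n$. Even if we recompute everything after each deletion, the cost is $\tilde O(R_n^4)$. This is $\tilde O(R)$ because $n\ge4$.

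Let $S_n'$ consist of the surviving rows, with $S_n'=S_n$ for $n\le3$. Return $y=\big(\bigotimes_n(S_n'U_n)^+S_n'\big)b$. The grid has $\tilde O(R)$ points, so the stated costs hold. Each matrix in this Kronecker product is a left inverse of the corresponding $U_n$. Hence
$$\|y-y^*\|^2\le\prod_n(2R_ns_n)\cdot\Big\|\Big(\bigotimes_nS_n\Big)b^\perp\Big\|^2.$$
The last squared norm has expectation at most $\mathrm{OPT}$. By Markov's inequality, we may take $\Gamma=100\prod_n(2R_ns_n)$. ∎

**Proof of Theorem 4.8.** Let $v=y-y^*$. One step replaces $v$ by
$$v'=(I-U^\top U)v+U^\top(\bar D-I)(b^\perp-Uv).$$
Given $v$, the second term has mean zero. By (3) and Lemma 4.6,
$$\mathbb E\|v'\|^2\le\tfrac1{16}\|v\|^2+\tfrac\varepsilon{400}\big(\mathrm{OPT}+\|v\|^2\big)\le\tfrac12\|v\|^2+\tfrac\varepsilon{400}\mathrm{OPT}.$$
If the starting point is $\Gamma$-accurate, the final expected squared error is at most $\varepsilon\,\mathrm{OPT}/100$. Markov's inequality gives the success probability. The algorithm uses $\tilde O(1/\varepsilon)$ trees, so Lemmas 4.6 and 4.7 give the costs. ∎

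## C Missing Analysis from Section 6

We use the following fact twice. If $g$ is Gaussian with variance $\sigma^2$ and any mean, then for $t>0$,
$$\mathbb E\exp(-tg^2)\le(1+2t\sigma^2)^{-1/2}.\tag{10}$$

### C.1 Queries and Square Factors

**Proof of Proposition 6.1.** Let $m=\max\{1,\lfloor1/(1000\varepsilon)\rfloor\}$. Take $A^{(1)}=I_{R_1}\otimes\mathbf 1_m$, let the other factors be identities, and let $b$ be standard Gaussian. The entries of $b$ form $R$ classes of size $m$. The optimum $x^*$ lists the class means, and the excess cost of $x$ is $m\|x-x^*\|^2$.

Suppose the algorithm reads at most $Rm/4$ entries. Then at least $h=\lceil R/2\rceil$ classes are at least half unread. Given the transcript, the corresponding numbers $\sqrt m\,x_j^*$ are independent Gaussians of variance at least $1/2$. By (10) with $t=25$, the excess is at most $h/50$ with probability at most $(\mathrm e/25)^{h/2}<0.33$.

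On the other hand, $\varepsilon\,\mathrm{OPT}\le h/50$ with probability at least $0.9$. For $m=1$ this holds because $\mathrm{OPT}=0$. For $m>1$ it follows from $\Pr[\|b\|^2\le10Rm]\ge0.9$. The success probability is therefore at most $0.43$. ∎

**Proof of Proposition 6.2.** Take the widest factor to be $\begin{bmatrix}I&0\\-X&I\end{bmatrix}$, padded by a diagonal $1$ if $d$ is odd. Let the other factors be identities, and let $b$ unfold to $\begin{bmatrix}Y\\0\end{bmatrix}$. Then $\mathrm{OPT}=0$, so the only valid output is $\begin{bmatrix}Y\\XY\end{bmatrix}$.

Randomness and comparisons do not help to compute this product. Some choice of random bits and some computation path are correct on a set of inputs of positive measure. That path computes $XY$ identically as a rational function. The first consequence now follows from $T^*\le2\,\mathrm{MM}(d,d,q)/\varepsilon$.

For the second, take widths $(d,d,\lceil d^{\omega-2}\rceil)$ and constant $\varepsilon$. The assumed running time gives $\omega(1,1,\omega-1)\le\omega$. Symmetry and convexity give $\omega(1,1,\omega-1)\ge\omega(\omega+1)/3$. Hence $\omega\le2$. ∎

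### C.2 From Approximate Regression to Exact Multiplication

**Lemma C.1.** *In Definition 6.3, suppose $K$ has $J$ rows. With probability at least $0.6$,*
$$\Phi K=I\qquad\text{and}\qquad\|\Phi-K^+\|_F^2\le3000\,\varepsilon J.$$

*Proof.* First take $b=Kx$ with $x$ Gaussian. Success means $\Phi Kx=x$, which has probability zero unless $\Phi K=I$. Thus $\Pr[\Phi K=I]\ge0.9$.

Now let $b$ be standard Gaussian, and put $E=\Phi-K^+$. Each of the following events has probability at least $0.9$:

- $\|Eb\|^2\le\varepsilon\|b\|^2$, by the solver's guarantee and $\sigma_{\min}(K)\ge1$;
- $\|b\|^2\le10J$, by Markov's inequality;
- $\|Eb\|^2\ge\|E\|_F^2/300$.

For the last event, condition on $E\ne0$ and normalize so that $\|E\|_F=1$. Applying (10) in a singular basis gives $\mathbb E\exp(-150\|Eb\|^2)\le300^{-1/2}$. So the event fails with probability at most $\sqrt{\mathrm e/300}<0.1$.

The three events together imply the norm bound, which therefore holds with probability at least $0.7$. ∎

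**Proof of Theorem 6.4.** To compute $X^\top C$, we use the transposed solver to find a matrix whose product with $X^\top$ is known exactly. After some cheap corrections this matrix is close to $C$, and we repeat on the remainder.

*Parameters.* Put $\gamma=(\alpha-\alpha')/4$ and $\Omega=\omega(1,1+\alpha',c)$. For $\alpha'$ close to $\alpha$, we have $\gamma<c$, $5\gamma<\alpha$, and $\tau<\Omega$.

Both $\omega(1,1+\alpha',0)=2+\alpha'$ and $\omega(1,0,c)=1+c$ are less than $\Omega$. By convexity,
$$\tau_0:=\max\{\tau,\ \omega(1,1+\alpha',c-\gamma),\ \omega(1,1+\alpha'-\gamma,c)\}<\Omega.$$
We give an algorithm with bit cost $d^{\tau_0+o(1)}$, so any $\tau'\in(\tau_0,\Omega)$ will do.

By padding and cutting into a constant number of blocks, we may assume the following. The numbers $d$ and $q=\Theta(d^c)$ are powers of two, with $q\le\min\{d^c,d/2\}$. The inputs are $X\in\mathbb R^{m\times d/2}$ and $C\in\mathbb R^{m\times q}$, with $m=\lfloor d^{1+\alpha'}\rfloor$.

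Let $\theta=d^{-\gamma}$. For large $d$, we have $d\le\theta m$ and $\varepsilon m\le\theta^4d$. Scale the inputs by powers of two so that $\|X\|^2\le\theta/2$ and $\|C\|_F\le1$. One *round* produces $P$ and $C_{\rm new}$ such that
$$X^\top C=P+X^\top C_{\rm new},\qquad\|C_{\rm new}\|_F\le\tfrac12.\tag{11}$$
We first describe a round in exact arithmetic.

*Step 1: remove large singular values.* Let $\mu=1/(\theta q)$. Sample $j=O(\theta q\log d)$ rows of $C$ in proportion to their squared norms. Rescale them to a matrix $\tilde C$ with $\mathbb E\,\tilde C^\top\tilde C=C^\top C$. With probability $1-o(1)$,
$$C^\top C+\mu I\preceq2(\tilde C^\top\tilde C+\mu I).$$
To see this, add $\mu I/j$ to each summand and conjugate by $(C^\top C+\mu I)^{-1/2}$. The summands then have norm at most $(1+1/\mu)/j$, and the matrix Chernoff bound applies.

Set $C'=\mu C(\tilde C^\top\tilde C+\mu I)^{-1}$. Then $\|C'\|_F\le1$ and $\|C'\|^2\le2\mu$. Also
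$$C-C'=C\tilde C^\top(\tilde C\tilde C^\top+\mu I)^{-1}\tilde C.$$
So $C'$ and $X^\top(C-C')$ can be computed by one inversion of order $j$ and a few products with dimensions at most $(d,m,j)$.

*Step 2: remove heavy rows.* At most $d\le\theta m$ rows of $C'$ have squared norm above $1/d$. Set them to zero to obtain $C''$. Compute $X^\top(C'-C'')$ by a product with dimensions at most $(d,\theta m,q)$.

*Step 3: build the instance.* Assign each row independently and uniformly to one of $h=d/(2q)$ classes. Let $C_i$ be $C''$ with the rows outside class $i$ set to zero, and let $\mathbf C=[C_1,\dots,C_h]$.

The matrix $\mathbf C^\top\mathbf C$ is a sum of independent terms of norm at most $1/d$. Its mean has norm at most $2\mu/h=4/(\theta d)$. By the matrix Chernoff bound, $\|\mathbf C\|^2\le8/(\theta d)$ with probability $1-o(1)$. Put
$$\sigma^2=\frac{16}{\theta^2d},\qquad F=[X,\ \mathbf C/\sigma],\qquad A=\begin{bmatrix}F\\I_d\end{bmatrix}.$$
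Then $\|F\|^2\le\theta$, and $A$ is a valid input with at most $2m\le d/\varepsilon$ rows. Run the solver on $A$ to obtain $\Phi$. Suppose that the conclusions of Lemma C.1 hold, with $J\le2mq$.

*Step 4: apply the transpose.* The solver is accurate only on average over directions, so we query it in a random one. Independently of $\Phi$, draw a uniform signed permutation matrix $\Pi$ of order $q$ and independent variables $\xi_i\sim\mathrm{Bernoulli}(\theta)$. Set
$$w_i=1-\xi_i/\theta,\qquad C_w=\sum_iw_iC_i,\qquad Y=[\,0_{(d/2)\times q};\ w_1\Pi;\ \dots;\ w_h\Pi\,]\in\mathbb R^{d\times q}.$$
We have $\mathbb Ew_i=0$ and $\mathbb Ew_i^2\le1/\theta$. Hence $\mathbb E\|C_w\|_F^2\le1/\theta$. The entries of $Y$ have mean zero, are uncorrelated, and have variance at most $1/(\theta q)$.

The matrix $C''-C_w$ has at most $\theta m$ nonzero rows in expectation. With probability at least $0.9$ it has at most $10\theta m$, and we then compute $X^\top(C''-C_w)$ directly.

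Reversing the edges of the circuit gives a circuit for $\Phi^\top$ of the same size and depth; this is the transposition principle [4]. Identify matrices with their vectorizations, and compute $Z=\Phi^\top Y$. Split it into row blocks $Z_1,Z_2,Z_3$ of heights $m,d/2,d/2$. Let $\hat C=\sigma Z_1\Pi^\top$.

Since $\Phi K=I$, we have $A^\top Z=Y$. The first $d/2$ rows of this identity read $X^\top Z_1+Z_2=0$. Therefore
$$X^\top\hat C=-\sigma Z_2\Pi^\top,$$
and this product requires no further matrix multiplication. Put
$$C_{\rm new}=C_w-\hat C,\qquad P=X^\top(C-C')+X^\top(C'-C'')+X^\top(C''-C_w)+X^\top\hat C.$$
The identity in (11) holds by construction.

*The remainder is small.* If $\Phi$ were $K^+$, we would have $Z_1=F(I+F^\top F)^{-1}Y=(I+FF^\top)^{-1}FY$. This would give $\hat C=(I+FF^\top)^{-1}C_w$. Since $\|F\|^2\le\theta$, in general
$$\|C_{\rm new}\|_F\le\theta\|C_w\|_F+\sigma\|(\Phi-K^+)^\top Y\|_F.$$
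Taking expectations over $w$ and $\Pi$ and using Lemma C.1,
$$\mathbb E\|C_{\rm new}\|_F^2\le2\theta+2\cdot\frac{16}{\theta^2d}\cdot\frac{6000\,\varepsilon mq}{\theta q}=O(\theta).$$
Thus a round achieves (11) within its time budget with probability at least $1/2-o(1)$.

*Precision and verification.* In a successful round, all the matrices named above have norm $d^{O(1)}$, and so does the one inverse. Round these matrices to $O(\log d)$ bits, rounding $A$ before calling the solver. This perturbs (11) by at most $\zeta=d^{-a}$, where the constant $a$ can be made as large as we wish.

The inverse [7] and the direct products cost $d^{\tau_0+o(1)}$ bit operations. The bounds on depth and weights in Definition 6.3 let us evaluate $\Phi^\top Y$ to this accuracy with $d^{o(1)}$-bit numbers. All remaining work costs $\tilde O(md)\le d^{\tau+o(1)}$.

Abort any attempt that exceeds its time budget. Otherwise, check the norm in (11) directly. Check the identity by Freivalds' method [11], using $O(\log d)$ random sign vectors and tolerance $q\zeta$. A successful round passes this test. If some entry of the discrepancy exceeds $q\zeta$ in magnitude, each sign vector detects it with probability at least $1/2$. So $O(\log d)$ attempts yield a valid round with high probability.

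Finally, repeat with $2C_{\rm new}$ in place of $C$. After $O(\log d)$ rounds, and with $a$ large enough, the accumulated matrix is within $1/3$ of the original integer product in every entry. Rounding gives the exact product. ∎
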